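\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The index conjecture for arbitrary subsets of symmetric spaces}
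\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index of a Riemannian symmetric space $M$ is the least codimension of a proper totally geodesic submanifold. Berndt and Olmos proved that for irreducible $M$, with one exception up to duality, it is attained by a reflective submanifold. We extend their theorem from totally geodesic submanifolds to arbitrary compact sets. If $M$ is irreducible of compact type and has index $k$, then reflecting a set of volume $v$ in its own points produces a set of volume at least $(3^k-Cv^{2/k})v$. The constant $3^k$ and the exponent $2/k$ are optimal for every $M$. A small set for which equality almost holds lies within distance $Cv^{1/k}$ of a totally geodesic subspace of codimension $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an irreducible Riemannian symmetric space. Its \textit{index} $i(M)$, introduced by Oni\v{s}\v{c}ik (\cite{O80}), is the least codimension of a proper totally geodesic submanifold. Its \textit{reflective index} $i_r(M)$ is defined in the same way with reflective submanifolds, that is, totally geodesic submanifolds whose normal spaces are Lie triple systems as well. Building on \cite{BO16}, \cite{BO17}, \cite{BO18} and \cite{BOR21}, Berndt and Olmos proved their Index Conjecture in \cite{BO21}:

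\smallskip
\textbf{Theorem of Berndt and Olmos.} \textit{The equality $i(M)=i_r(M)$ holds for all irreducible $M$ other than $G_2/SO_4$ and its noncompact dual. These two spaces have index $3$.}

\smallskip
Kollross and Rodr\'iguez-V\'azquez (\cite{KR23}) then classified the maximal totally geodesic submanifolds of the exceptional spaces. They also showed that the index is always attained by a submanifold whose nonflat factors have Dynkin index one.

These results concern exact solutions of the equations for Lie triple systems. There is also a description of totally geodesic submanifolds which requires no differentiability. Let $s_x$ be the geodesic symmetry at $x$. As in Loos (\cite{L69}), regard $x\bullet y=s_x(y)$ as a multiplication on $M$, and for $A\subseteq M$ put
\[
A\bullet A=\{s_x(y): x,y\in A\}\supseteq A .
\]
We call $A$ a \textit{subspace} if $A\bullet A=A$. The closed connected subspaces are precisely the closed totally geodesic submanifolds. Since duality preserves the index, we take $M$ to be of compact type, with Riemannian probability measure $\mu$. If $A$ is the tube of radius $r$ around a totally geodesic submanifold of codimension $d$, then $A\bullet A$ lies in the tube of radius $3r$. Hence $\mu(A\bullet A)$ is at most about $3^d\mu(A)$. The theorem of Berndt and Olmos identifies the least factor that can be obtained from tubes, and this suggests a more general question:

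\smallskip
\textit{How small can $\mu(A\bullet A)/\mu(A)$ be for an arbitrary set $A$ of small volume, and which sets come close to the minimum?}

\smallskip
The corresponding question for product sets in a compact Lie group is the Breuillard--Green conjecture. It was proved for $SO_3$ by Jing, Tran and Zhang (\cite{JTZ23}) and in general by Machado (\cite{Ma24}): small sets satisfy $\mu(AA)\geq(2^c-o(1))\mu(A)$, where $c$ is the least codimension of a proper closed subgroup. The error term in \cite{Ma24} is a negative power of an iterated logarithm, and $\mu(A)^{2/c}$ is named there as the expected order. These proofs pass from $A$ to an approximate subgroup, and we know of no such step for $A\bullet A$. The two problems differ even when $M$ is a group, where $A\bullet A=\{xy^{-1}x: x,y\in A\}$.

In this paper we show that the reflective index answers the question above. The argument has three parts.

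(i) {\sc Subsets of tubes.} For sets inside a thin tube we prove the required inequality with an error which is quadratic in the radius (Proposition \ref{tube}). This part adapts Machado's use of optimal transport and his averaging along a subgroup.

(ii) {\sc Limits of almost extremal sets.} From a sequence of almost extremal sets we construct a measure which is quasi-invariant under many geodesic symmetries (Lemma \ref{quasi}). It takes the place of the approximate subgroup. Together with a theorem of de Saxc\'e on Borel subgroups, it forces the sequence to concentrate on totally geodesic submanifolds of codimension $i(M)$ (Proposition \ref{macro}).

(iii) {\sc The normal blow-up.} We prove that the normal Killing fields of every such submanifold form an irreducible module (Proposition \ref{irred}). After rescaling the normal directions, this gives the rate of concentration (Theorem \ref{rate}).

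Our main result is the following.

\begin{thm}\label{main}
Let $M$ be an irreducible Riemannian symmetric space of compact type. Put $k=i_r(M)$ if $M\neq G_2/SO_4$ and $k=3$ if $M=G_2/SO_4$. There are constants $C,\epsilon>0$, depending only on $M$, with the following properties.
\begin{itemize}
\item[(1)] Every compact set $A\subseteq M$ satisfies
\[
\mu(A\bullet A)\geq\big(3^k-C\mu(A)^{2/k}\big)\,\mu(A).
\]
\item[(2)] For every $0<v\leq\epsilon$ there is a compact set $A$ with $\mu(A)=v$ and
\[
\mu(A\bullet A)\leq\big(3^k-C^{-1}\mu(A)^{2/k}\big)\,\mu(A).
\]
\item[(3)] If $A$ is compact, $0<\mu(A)\leq\epsilon$ and $\mu(A\bullet A)\leq(3^k+\epsilon)\mu(A)$, then $A$ lies within distance $C\mu(A)^{1/k}$ of a closed subspace. This subspace is a disjoint union of finitely many totally geodesic submanifolds, and those of largest dimension have codimension $k$.
\end{itemize}
\end{thm}

By inner regularity, (1) holds for all measurable sets, with inner measure on the left. Applied to thin tubes, (1) gives back the theorem of Berndt and Olmos (Remark \ref{recover}). We use their theorem in the proof and do not claim an independent proof of it. The values of $k$ are listed in \cite[Table 1]{BO21}. For example, the optimal constant is $3$ for spheres, $3^r$ for $SU_{r+1}/SO_{r+1}$ and $3^{112}$ for $E_8$. We do not determine the best coefficient of $\mu(A)^{2/k}$ or the exact minimizers of a given volume.

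Theorem \ref{main} is deduced from Propositions \ref{tube} and \ref{sharp} and Theorem \ref{rate} at the end of Section \ref{blowup}.

\section{Preliminaries and notations}

From now on $M$ is irreducible and of compact type, $n=\dim(M)$ and $k=i(M)$. By the theorem of Berndt and Olmos, this is the number $k$ in Theorem \ref{main}. Our general reference is \cite{H01}. We write $B(z,r)$ for closed balls, $\TT_r(X)$ for the closed $r$-neighborhood of a set $X$, $\dim_H$ for Hausdorff dimension, and $|X|$ for the Lebesgue measure of a subset of a Euclidean space.

Let $I(M)$ be the isometry group, $G$ its identity component and $\fg$ its Lie algebra, equipped with the negative of the Killing form. Either $\fg$ is simple, or it is the sum of two simple ideals which are exchanged by every $\Ad(s_x)$. We identify $T_xM$ with the $(-1)$-eigenspace $\fp_x$ of $\Ad(s_x)$ and scale the metric accordingly. Each $\fp_x$ generates $\fg$. The value at $x$ of the Killing field $u\in\fg$ is its orthogonal projection $u(x)=\frac12(u-\Ad(s_x)u)$ onto $\fp_x$.

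For $\xi\in\fp_x$ the geodesic symmetry at $\exp_x(\xi)=\Exp(\xi)x$ is $\Exp(2\xi)s_x$. Hence the differential of $\bullet$ at $(x,y)$ is
\begin{equation}\label{diff}
(\xi,\eta)\mapsto 2\xi(x\bullet y)+\Ad(s_x)\eta .
\end{equation}
For $x=y$ this is $2\xi-\eta$. In general it gives
\begin{equation}\label{lip}
d(x\bullet y,x'\bullet y')\leq 2d(x,x')+d(y,y').
\end{equation}
In particular $\TT_r(P)\bullet\TT_r(P)\subseteq\TT_{3r}(P)$ for every subspace $P$.

\begin{lm}\label{closed}
Let $N$ be a closed subgroup of $I(M)$ with Lie algebra $\fn\neq\fg$. Then the subspace $P(N)=\{x\in M: s_x\in N\}$ is a disjoint union of finitely many compact totally geodesic submanifolds of codimension at least $k$, and $T_xP(N)=\fn\cap\fp_x$. Every nonempty closed subspace $\Sigma\neq M$ is a union of components of $P(N)$, where $N$ is the stabilizer of $\Sigma$.
\end{lm}

\begin{proof}
Let $x\in P(N)$ and let $\xi\in\fp_x$ be small. Then $\exp_x(\xi)\in P(N)$ if and only if $\Exp(2\xi)\in N$, that is, $\xi\in\fn$. The Lie triple system $\fn\cap\fp_x$ is proper because $\fp_x$ generates $\fg$. This proves the first assertion. If $N$ is the stabilizer of $\Sigma$, then $\Sigma\subseteq P(N)$, and $\Exp(\xi)x\in\Sigma$ for $x\in\Sigma$ and $\xi\in\fn$. Thus $\Sigma$ is open and closed in $P(N)$.
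\end{proof}

For a totally geodesic submanifold $\Sigma$ through $o$ we put $\fp'=T_o\Sigma$ and $\fg'=[\fp',\fp']\oplus\fp'$. The corresponding connected subgroup $G'$ of $G$ is the glide group of $\Sigma$. It is generated by the products $s_xs_y$ with $x,y\in\Sigma$ and acts transitively on $\Sigma$. If $0<\dim(\Sigma)<n$, then Lemma \ref{closed} applies to the normalizer of $\fg'$. Hence $\Sigma$ lies in a compact proper totally geodesic submanifold. In particular $\Sigma$ is compact if it has codimension $k$.

We will use the differentiation theorem for arbitrary finite Borel measures. It is valid on compact Riemannian manifolds (\cite[Sections 2.8 and 2.9]{F69}).

\section{Totally geodesic submanifolds of minimal codimension}

Throughout this section $\Sigma$ is a connected totally geodesic submanifold of codimension $k$ through $o$. Put $\sigma=\Ad(s_o)$, with eigenspace decomposition $\fg=\fk\oplus\fp$. Then $\fp'$ is a maximal proper Lie triple system in $\fp$.

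Let $\fc$ be the space of vectors in $(\fg')^\perp$ which commute with $\fg'$. We call $U=(\fg'\oplus\fc)^\perp$ the \textit{normal module} of $\Sigma$. It contains no nonzero $G'$-fixed vector. By a \textit{submodule} we mean a linear subspace $W\subseteq U$ which is invariant under both $\fg'$ and $\sigma$, and we put $W^+=W\cap\fk$ and $W^-=W\cap\fp$. Irreducibility of $U$ refers to submodules in this sense.

\begin{lm}\label{modules}
The normal module has the following properties.
\begin{itemize}
\item[(a)] $U^-=\nu_o\Sigma$, and every nonzero submodule $W$ satisfies $W^\mp=[\fp',W^\pm]\neq\{0\}$.
\item[(b)] A nonzero $\sigma$-invariant ideal $\fb$ of $\fg'$ annihilates no nonzero vector of $U$.
\item[(c)] If $U=U_1\oplus U_2$ is an orthogonal sum of nonzero submodules, then $[U_1,U_1]$ is not perpendicular to $U_2$.
\end{itemize}
\end{lm}

\begin{proof}
(a) If $0\neq w\in\fc\cap\fp$, then $\fp'\oplus\RR w$ is a Lie triple system with a flat factor. It is therefore proper, which contradicts maximality. So $\fc\subseteq\fk$ and $U^-=\nu_o\Sigma$. A vector of $W^\mp$ perpendicular to $[\fp',W^\pm]$ commutes with $\fp'$ and hence vanishes. Thus $W^\mp=[\fp',W^\pm]$, and if one of $W^\pm$ is zero, so is the other.

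(b) The vectors annihilated by $\fb$ form a submodule $W$, and the normalizer of $\fb$ contains $\fp'\oplus W^-$. If $W\neq\{0\}$, then by maximality the normalizer contains $\fp$. So $\fb$ is a proper $\sigma$-invariant ideal of $\fg$, which is impossible.

(c) Assume that $[U_1,U_1]\perp U_2$ and put $\fq=\fp'\oplus U_1^-=\fp\cap U_2^\perp$. The normalizer of $\fq$ in $\fk$ is a subalgebra containing $[\fp',\fp']$ and $U_1^+$, and hence $[\fp',\fq]$. By (a) and the Jacobi identity it also contains
\[
[U_1^-,U_1^-]=[[\fp',U_1^+],U_1^-]\subseteq[\fp',\fq]+[U_1^+,U_1^+].
\]
Thus $\fq$ is a Lie triple system strictly between $\fp'$ and $\fp$, a contradiction.
\end{proof}

\begin{lm}\label{adjoint}
If $U$ is reducible, then $k<\dim(\Sigma)$, the algebra $\fg'$ is semisimple, and all weights of $\fg'$ on $U^\CC$ lie in the root lattice.
\end{lm}

\begin{proof}
If $\Sigma$ were reflective, some automorphism of $\fg$ would be $\id$ on $\fp'$ and $-\id$ on $\nu_o\Sigma$. By Lemma \ref{modules}(a) it would be $-\id$ on $U$. Then $[U,U]\perp U$, contrary to Lemma \ref{modules}(c). So $\Sigma$ is not reflective. In rank one all totally geodesic submanifolds of minimal codimension are reflective, by Wolf's classification (\cite{Wo63}). Hence $\rk(M)\geq2$, and \cite[Table 1]{BO21} gives $2k<n$, that is, $k<\dim(\Sigma)$.

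Let $z$ be an inner automorphism of $\fg$ of prime order $p$ which fixes $\fg'$ pointwise and satisfies $\sigma z\sigma=z^{\pm1}$. Its fixed algebra $\fg^z$ is $\sigma$-invariant, and $\fg^z\cap\fp=\fp'$ by maximality. Since $\Sigma$ is not reflective, we have $p\neq2$. If the centralizer of $\fg'$ in $\fg$ were nonzero, it would contain an eigenvector $Y$ of $\sigma$. The closure of $\Ad(\Exp(\RR Y))$ would then contain such a $z$ with $p=2$. Thus $\fg'$ is semisimple and $\fc=\{0\}$.

It remains to show that the center of $\Ad(G')$ is trivial. Otherwise this finite abelian group, which is normalized by $\sigma$, contains an element $z$ as above. Lemma \ref{modules}(a) gives $\fg^z\cap U=\{0\}$, so $\fg^z=\fg'$. On each simple ideal $\fl$ of $\fg$, the automorphism $z$ is therefore inner of odd prime order with semisimple fixed algebra. By the classification of automorphisms of finite order (\cite[Chapter X, \S5]{H01}) there are two possibilities. In the first, $p=3$ and $\fl^z$ acts irreducibly on $\fl/\fl^z$; then $U$ is irreducible. In the second, $p=5$, $\fl=\mathfrak{e}_8$ and $\fl^z=\mathfrak{su}_5\oplus\mathfrak{su}_5$; then $\dim(\Sigma)\leq48$ and $n\geq112$, contrary to $2k<n$.
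\end{proof}

\begin{prop}\label{irred}
The normal module of a totally geodesic submanifold of codimension $i(M)$ is irreducible.
\end{prop}

\begin{proof}
Assume that $U=U_1\oplus U_2$ as in Lemma \ref{modules}(c), so that Lemma \ref{adjoint} applies. Let $t$ be the number of minimal $\sigma$-invariant ideals of $\fg'$. Choose one of them, $\fb$, for which $d=\dim(\fb\cap\fp)$ is largest. Then $\fb=\fs$ or $\fb=\fs\oplus\fs$ with $\fs$ simple, and
\begin{equation}\label{ktd}
k<\dim(\Sigma)\leq td.
\end{equation}
Let $\fa\subseteq\fb\cap\fp$ be maximal abelian, of dimension $r$, and extend it to a Cartan subalgebra of $\fb$. Let $2S$ and $2L$ be the numbers of short and long roots of $\fb$ which do not vanish on $\fa$. If there is only one root length, we call all roots short. Then $d=S+L+r$, and $S\geq r$ because the short roots span. For $X\in\fa$ the map $\ad(X)$ exchanges $U^+$ and $U^-$, so its rank on $U$ is at most $2k$. Hence at most $2k$ weights of $\fb$ on $U^\CC$, counted with multiplicity, are nonzero on $\fa$.

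A nontrivial irreducible module of a simple Lie algebra with weights in the root lattice has zero and all short roots among its weights. In particular its dimension is at least $3$. By Lemma \ref{modules}(b), each $U_i^\CC$ is therefore a sum of nontrivial irreducible $\fb$-modules, each of which occurs at least $3^{t-1}\geq t$ times. Every simple ideal of $\fb$ acts nontrivially on both $U_1$ and $U_2$. So the common multiplicity $m$ of the short roots of $\fb$ as weights of $U^\CC$ satisfies
\begin{equation}\label{mult}
m\geq2\cdot3^{t-1}\geq2t,\qquad k\geq mS.
\end{equation}
In each of the following cases we assume that the earlier ones do not apply.

{\sc Case 1: $L=0$, or a long root is a weight of $U^\CC$.} Then $k\geq t(2S+L)\geq td$, contrary to (\ref{ktd}).

{\sc Case 2: $\fb=\fs\oplus\fs$, and both ideals act nontrivially on some irreducible summand.} Then all pairs $(\gamma,\gamma')$ of short roots of $\fs$ are weights. On $\fa=\{(X,-X)\}$ such a pair restricts to $\gamma-\gamma'$. Each of the $L$ long roots of $\fs$ arises in this way from at least two pairs, $(\gamma,\gamma')$ and $(-\gamma',-\gamma)$. Again $k\geq t(2S+L)\geq td$.

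{\sc Case 3: $\fs$ has type $C_l$, $l\geq3$.} For the spaces $Sp_l/U_l$, $Sp_l$ and $Sp_l/Sp_rSp_{l-r}$ (with $2r\leq l$), the pair $(d,L+r)$ equals $(l^2+l,2l)$, $(2l^2+l,3l)$ and $(4r(l-r),3r)$, respectively. Thus $d\geq2(L+r)$, so $2S\geq d$. Now (\ref{mult}) contradicts (\ref{ktd}).

In the remaining cases $\fs$ has type $B_l$ ($l\geq2$), $F_4$ or $G_2$, and no long root is a weight. Every irreducible $\fb$-summand of $U^\CC$ is then the module $Y$ of one simple ideal whose highest weight is a short root. The dimension of $Y$ is $2l+1$, $26$ or $7$, respectively.

{\sc Case 4: $\fs$ has type $B_l$.} There is no nonzero invariant trilinear form on $Y$. Hence $[U,U]\perp U$, contrary to Lemma \ref{modules}(c).

{\sc Case 5: $\fs$ has type $F_4$ or $G_2$.} The pair $(S,d)$ is $(12,28)$, $(9,16)$ or $(24,52)$ for $F_4$, and $(3,8)$ or $(6,14)$ for $G_2$. Thus $d<3S$, and (\ref{ktd}) and (\ref{mult}) force $t=1$ and $m=2$. So each $U_i^\CC$ consists of one copy of $Y$ for each simple ideal of $\fg'$.

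For $F_4$, the irreducible summands of $\Lambda^2Y$ have dimensions $52$ and $273$. Hence $[U_1,U_1]\perp U_2$, contrary to Lemma \ref{modules}(c).

For $G_2$ we get $\dim(\fg)=28$ if $\fb=\fs$, and $\dim(\fg)=56$ otherwise. The algebra $\fg_2\oplus\fg_2$ has no $7$-dimensional irreducible summand under a subalgebra $\fg_2$. Therefore either $\fg=\mathfrak{so}_8$ and $k\geq6$, or $\fg=\mathfrak{so}_8\oplus\mathfrak{so}_8$ and $k\geq12$. In the first case $M$ is locally a Grassmannian of $\RR^8$, so $k\leq4$. In the second it is locally $SO_8$, so $k\leq7$. This last contradiction completes the proof.
\end{proof}

\section{Subsets of tubes}

In this section we study sets which are already known to be close to a totally geodesic submanifold. The first two proofs follow the pattern of those given for groups in \cite{Ma24}.

\begin{lm}\label{local}
There is $C>0$ such that $\mu(A\bullet A)\geq3^n(1-Cr^2)\mu(A)$ for all $z\in M$, all $r>0$ and all compact $A\subseteq B(z,r)$.
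\end{lm}

\begin{proof}
We may assume that $r$ is small and $\mu(A)>0$. In normal coordinates at $z$, the density of $\mu$ on $B(z,3r)$ is constant up to a factor $1+O(r^2)$. Write $x\bullet y=2x-y+R(x,y)$. The map $R$ is odd, because $s_z=-\id$ is an automorphism of $\bullet$. Its differential vanishes at the origin. Hence
\begin{equation}\label{cubic}
R=O(r^3)\quad\text{and}\quad dR=O(r^2)\qquad\text{on } B(z,r)\times B(z,r).
\end{equation}

By Brenier's theorem (\cite{Br91}), the gradient $T$ of some convex function carries Lebesgue measure on $A$ to Lebesgue measure on $-A$. Restrict $T$ to a subset $A'\subseteq A$ of full measure with $T(A')\subseteq-A$. Put $\Phi(x)=2x+T(x)$ and $\Psi(x)=x\bullet(-T(x))\in A\bullet A$. Monotonicity of $T$ gives
\[
\|\Phi(x)-\Phi(x')\|^2\geq\|x-x'\|^2+\|T(x)-T(x')\|^2 .
\]
Thus $\Phi$ is injective, and (\ref{cubic}) gives $\|\Psi(x)-\Psi(x')\|\geq(1-O(r^2))\|\Phi(x)-\Phi(x')\|$. It follows that $|A\bullet A|\geq(1-O(r^2))|\Phi(A')|$. Almost everywhere $dT$ is symmetric and positive with determinant $1$, so $\det(d\Phi)\geq3^n$. The change of variables formula for gradients of convex functions (\cite[Section 4]{Mc97}) now gives $|\Phi(A')|\geq3^n|A|$.
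\end{proof}

\begin{prop}\label{tube}
For every closed subspace $P\neq M$ there is $C>0$ such that
\[
\mu(A\bullet A)\geq3^k(1-Cr^2)\mu(A)
\]
for all $r>0$ and all compact $A\subseteq\TT_r(P)$.
\end{prop}

\begin{proof}
We may assume that $r$ is small. The tubes of radius $3r$ around the components of $P$ are then disjoint, so we may also assume that $P$ is connected. Let $m\leq n-k$ be its dimension and $\pi$ the nearest point projection onto $P$. For $z\in P$ put
\[
A_z=\{x\in A: d(\pi(x),z)\leq r\}\subseteq B(z,2r).
\]
In normal coordinates at $z$ the map $\pi$ is odd, and so it is linear up to terms of third order. By (\ref{cubic}) we get $\pi(x\bullet y)=2\pi(x)-\pi(y)+O(r^3)$ for $x,y\in A_z$. Hence $\pi(A_z\bullet A_z)\subseteq B(z,r')$, where $r'=3r+O(r^3)$ is independent of $z$.

The volume $\omega(r)$ of a ball of radius $r$ in $P$ is a constant multiple of $r^m(1+O(r^2))$. Apply Lemma \ref{local} to $A_z$ and integrate over $z\in P$. This gives
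\[
\omega(r')\,\mu(A\bullet A)\geq3^n(1-O(r^2))\,\omega(r)\,\mu(A),
\]
and the assertion follows from $n-m\geq k$.
\end{proof}

\begin{prop}\label{sharp}
Let $\Sigma$ be a compact totally geodesic submanifold of codimension $d\geq1$. There is $c>0$ such that, for small $r$, the tube $A=\TT_r(\Sigma)$ satisfies $\mu(A\bullet A)\leq(3^d-c\mu(A)^{2/d})\mu(A)$.
\end{prop}

\begin{proof}
In the direction of a unit normal vector $\xi$, the volume element in polar coordinates around $\Sigma$ is $t^{d-1}(1-q(\xi)t^2+O(t^3))$, where
\[
q(\xi)=\tfrac12\textstyle\sum_aK(\xi,e_a)+\tfrac16\sum_iK(\xi,e_i)
\]
(see \cite[Chapter 9]{Gr04}). Here $K$ is the sectional curvature, and $(e_a)$ and $(e_i)$ are orthonormal bases of the tangent space and of the complement of $\xi$ in the normal space. Since $K\geq0$ and the Ricci curvature is positive, we have $q>0$. Thus $\mu(\TT_r(\Sigma))=ar^d(1-br^2+O(r^3))$ with $a,b>0$. Now use $A\bullet A\subseteq\TT_{3r}(\Sigma)$.
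\end{proof}

\begin{re}\label{recover}
\rm Every proper totally geodesic submanifold lies in a compact proper one. Comparing Proposition \ref{sharp} with Theorem \ref{main}(1), we therefore recover $i(M)\geq i_r(M)$ for $M\neq G_2/SO_4$. The opposite inequality is trivial, and the noncompact case follows by duality.
\end{re}

\section{Groups generated by geodesic symmetries}

This section contains the tools for studying limits of almost extremal sets. We rely on the following theorem of de Saxc\'e (\cite[Theorem 1.1]{S17}): \textit{a dense Borel subgroup of a connected simple real Lie group $L$ has Hausdorff dimension $0$ or $\dim(L)$.} For compact $L$, the second possibility is settled by a Fourier argument from \cite{S13}, which we include.

\begin{lm}\label{saxce}
Let $L$ be a compact connected simple Lie group. A dense Borel subgroup $\Gamma$ with $\dim_H(\Gamma)>0$ is equal to $L$.
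\end{lm}

\begin{proof}
We have $\dim_H(\Gamma)=\dim(L)$. By Frostman's lemma, $\Gamma$ carries a probability measure $\tau$ which gives mass $O(r^{\dim(L)-1/2})$ to balls of radius $r$. Let $\rho$ be an irreducible representation whose highest weight has length $\ell>0$. Let $\chi$ be the normalized indicator function of the ball of radius $c/\ell$ around the identity. For a small constant $c$ we have $\|\rho(\chi)-\id\|\leq\frac12$, and $\|\tau*\chi\|_2^2=O(\ell^{1/2})$. Parseval's formula gives $\dim(\rho)\|\rho(\tau)\|^2=O(\ell^{1/2})$.

By Weyl's formula, $\dim(\rho)$ grows at least linearly and at most polynomially in $\ell$. So $\|\rho(\tau)\|=O(\ell^{-1/4})$, and some convolution power of $\tau$ has a density in $L^2$. Thus $\Gamma$ has positive Haar measure and is open.
\end{proof}

\begin{prop}\label{generate}
If $E\subseteq M$ is a Borel set with $\dim_H(E)>n-k$, then the group generated by $\{s_x: x\in E\}$ contains $G$. In particular, every Borel subspace other than $M$ has Hausdorff dimension at most $n-k$.
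\end{prop}

\begin{proof}
Passing to a subset, we may assume that $E$ is compact. The generated group $\Gamma$ is then $\sigma$-compact. Since $E\subseteq P(\overline\Gamma)$, Lemma \ref{closed} shows that $\Gamma_0=\Gamma\cap G$ is dense in $G$. Choose $o\in E$ such that every neighborhood of $o$ meets $E$ in a set of positive dimension. Whenever $\exp_o(\xi)\in E$, we have $\Exp(2\xi)\in\Gamma_0$. If $\fg$ is simple, Lemma \ref{saxce} now gives $\Gamma_0=G$.

Otherwise $\Ad(G)=L\times L$ with $L$ simple and centerless, and $\fp_o$ projects isomorphically to both ideals of $\fg$. By Lemma \ref{saxce}, $\Ad(\Gamma_0)$ projects onto both factors. The group $L$ is abstractly simple and its abstract automorphisms are continuous (\cite{vdW33}). So $\Ad(\Gamma_0)$ is either $L\times L$ or the graph of a continuous automorphism. Density excludes the graph. Hence $\Gamma_0$ has finite index in $G$, so it has positive measure and equals $G$.
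\end{proof}

The next lemma will be applied first to $M$ and later to a normal bundle.

\begin{lm}\label{quasi}
Let $X$ be a manifold with a continuous multiplication $\bullet$ for which each $s_x:y\mapsto x\bullet y$ is an involutive automorphism. Let $\alpha$ be a probability measure and $\beta$ a finite measure on $X$, with $(s_x)_*\alpha\leq\beta$ for all $x\in\supp(\alpha)$. Then there are a $\sigma$-compact set $E\subseteq\supp(\alpha)$ with $\alpha(E)=1$ and a finite measure $\lambda$ with $\alpha\ll\lambda$, such that $\lambda$ is quasi-invariant under $s_x$ for all $x\in E$.
\end{lm}

\begin{proof}
For measures $\tau,\tau'$ let $\tau\bullet\tau'$ be the image of $\tau\otimes\tau'$ under the multiplication. This operation respects absolute continuity. Put $\lambda_0=\alpha$ and $\lambda_{m+1}=\lambda_m\bullet\lambda_m$. Then
\[
\lambda_1=\int(s_x)_*\alpha\,d\alpha(x)\leq\beta .
\]
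Let $Z$ be the zero set of $d\lambda_1/d\beta$. Since $\lambda_1(Z)=0$, we have $(s_x)_*\alpha(Z)=0$ for all $x$ in a $\sigma$-compact set $E\subseteq\supp(\alpha)$ of full measure. For these $x$, the bound $(s_x)_*\alpha\leq\beta$ gives $(s_x)_*\lambda_0\ll\lambda_1$. As $s_x$ is an automorphism, induction yields
\[
(s_x)_*\lambda_{m+1}=(s_x)_*\lambda_m\bullet(s_x)_*\lambda_m\ll\lambda_{m+1}\bullet\lambda_{m+1}=\lambda_{m+2}.
\]
Thus $\lambda=\sum_m2^{-m}\lambda_m$ satisfies $(s_x)_*\lambda\ll\lambda$. Since $s_x$ is an involution, the two measures are equivalent.
\end{proof}

The last tool is a form of Gowers' quasirandomness argument (\cite{Go08}).

\begin{lm}\label{mixing}
Let $\Omega_j\subseteq M$ be Borel sets of a fixed measure $\delta>0$. Define self-adjoint contractions of $L^2(M)$ by $T_jw=\delta^{-1}\int_{\Omega_j}w\circ s_x\,d\mu(x)$. If $w_j\to0$ weakly, then $\|T_jw_j\|_2\to0$.
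\end{lm}

\begin{proof}
The products $s_xs_y$ generate $G$. So for some $m$ the analytic map $M^{2m}\to G$, $(x_i)\mapsto s_{x_1}\cdots s_{x_{2m}}$, has an image of positive measure. By Sard's theorem it is a submersion somewhere, and by analyticity almost everywhere. The image of $\mu^{\otimes2m}$ therefore has a density $\phi\in L^1(G)$. It follows that $T_j^{2m}$ is convolution with a function $\phi_j$ on $G$ satisfying $0\leq\phi_j\leq\delta^{-2m}\phi$.

For large $R$, the $L^1$-norm of $\phi_j-\min\{\phi_j,R\}$ is small, uniformly in $j$. By Parseval's formula, convolution with $\min\{\phi_j,R\}$ has norm at most $RD^{-1/2}$ on an irreducible $G$-module of dimension $D$. Since $G$ is semisimple, the irreducible submodules of $L^2(M)$ of bounded dimension span a finite-dimensional space. The projections of $w_j$ to this space tend to $0$. Hence $\|T_j^{2m}w_j\|_2\to0$. Finally, the spectral theorem and H\"older's inequality give $\|T_jw_j\|_2^{2m}\leq\|T_j^{2m}w_j\|_2\|w_j\|_2^{2m-1}$.
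\end{proof}

\section{Limits of almost extremal sets}

Let $(A_j)$ be a sequence of compact sets, and put $v_j=\mu(A_j)$ and $A_j^*=A_j\bullet A_j$. We call the sequence \textit{almost extremal} if
\[
0<v_j\to0\qquad\text{and}\qquad\limsup_{j\to\infty}\mu(A_j^*)/v_j\leq3^k.
\]
In this section we determine the limit of such a sequence. After passing to a subsequence, the measures $\alpha_j=v_j^{-1}\mu|_{A_j}$ and $\beta_j=v_j^{-1}\mu|_{A_j^*}$ converge weakly to measures $\alpha$ and $\beta$. We may also assume that $A_j$ converges in the Hausdorff metric to a compact set $A_\infty\supseteq\supp(\alpha)$. We have $\alpha(M)=1$ and $\beta(M)\leq3^k$. Since $(s_x)_*\alpha_j\leq\beta_j$ for $x\in A_j$, we obtain
\begin{equation}\label{dom}
(s_x)_*\alpha\leq\beta\qquad\text{for all } x\in A_\infty .
\end{equation}

\begin{lm}\label{singular}
The measure $\alpha$ is not absolutely continuous with respect to $\mu$.
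\end{lm}

\begin{proof}
Assume that $\alpha=f\mu$. Then $\mu(A_\infty)>0$, and we fix $0<\delta<\mu(A_\infty)$. The function $r\mapsto\mu(\TT_r(A_j))$ is continuous, because positive level sets of a distance function have no density points. For large $j$ we can thus choose $r_j>0$ such that $\Omega_j=\TT_{r_j}(A_j)$ has measure $\delta$. As $\Omega_j$ does not contain $A_\infty$, we have $r_j\to0$. Put
\[
f_j(y)=\frac{\alpha_j(B(y,r_j))}{\mu(B(y,r_j))},\qquad g_j(y)=\frac{\beta_j(B(y,3r_j))}{\mu(B(y,r_j))}.
\]
Then $f_j$ vanishes outside $\Omega_j$, $\int f_j\,d\mu=1$, $f_j\mu\to\alpha$ weakly, and $\limsup\int g_j\,d\mu\leq3^{n+k}$.

Let $x\in\Omega_j$ and choose $x'\in A_j$ with $d(x,x')\leq r_j$. By (\ref{lip}), $s_{x'}$ maps $A_j\cap B(y,r_j)$ into $A_j^*\cap B(s_x(y),3r_j)$. Hence $f_j\leq g_j\circ s_x$. With $T_j$ as in Lemma \ref{mixing}, this gives
\[
1\leq\langle f_j^{1/2},T_jg_j^{1/2}\rangle\leq\|T_jf_j^{1/2}\|_2\,\|g_j^{1/2}\|_2 .
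\]
Let $w\geq0$ be a weak limit in $L^2(M)$ of a subsequence of $(f_j^{1/2})$. Lemma \ref{mixing}, applied to $f_j^{1/2}-w$, yields $\|w\|_2^2\geq3^{-n-k}$.

On the other hand, $w^2\leq f$ by weak lower semicontinuity of weighted $L^2$-norms, and $\int w\,d\mu\leq\delta^{1/2}$ by the Cauchy--Schwarz inequality. So for every $R>0$,
\[
3^{-n-k}\leq R\delta^{1/2}+\int_{\{f>R^2\}}f\,d\mu .
\]
This fails if we choose first $R$ large and then $\delta$ small.
\end{proof}

\begin{lm}\label{density}
If $E$ is a Borel set with $\dim_H(E)\leq m$, then $\beta|_E\geq3^{n-m}\alpha|_E$.
\end{lm}

\begin{proof}
Apply Lemma \ref{local} to $A_j\cap B(z,r')$, let $j\to\infty$, and then let $r'$ decrease to $r$. This gives $\beta(B(z,3r))\geq3^n(1-Cr^2)\alpha(B(z,r))$. By the differentiation theorem, the density of the part of $\beta$ which is absolutely continuous with respect to $\alpha$ is, at $\alpha$-almost every $z$,
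\[
\lim_{r\to0}\frac{\beta(B(z,3r))}{\alpha(B(z,3r))}\geq3^n\limsup_{r\to0}\frac{\alpha(B(z,r))}{\alpha(B(z,3r))}.
\]
If the upper limit is less than $3^{-m}$, then $\alpha(B(z,r))=O(r^{m'})$ for some $m'>m$. By the mass distribution principle, this happens only on an $\alpha$-null subset of $E$.
\end{proof}

\begin{prop}\label{macro}
We have $\beta=3^k\alpha$. The set $\Sigma=\supp(\alpha)$ is a closed subspace all of whose components have codimension $k$, and $\alpha$ is equivalent to the Riemannian measure of $\Sigma$. Moreover $A_\infty\subseteq P(N)$, where $N$ is the stabilizer of $\Sigma$ in $I(M)$.
\end{prop}

\begin{proof}
By (\ref{dom}) we can take $E$ and $\lambda$ as in Lemma \ref{quasi}. If $\dim_H(E)>n-k$, then $\lambda$ is quasi-invariant under $G$ by Proposition \ref{generate}. It is then equivalent to $\mu$, contrary to Lemma \ref{singular}. So $\dim_H(E)\leq n-k$, and Lemma \ref{density} gives $\beta\geq3^k\alpha$. Comparing total masses, we get $\beta=3^k\alpha$.

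Now (\ref{dom}) shows that $s_x$ preserves $\Sigma$ and the measure class of $\alpha$ for every $x\in A_\infty$. Hence $\Sigma$ is a closed subspace and $A_\infty\subseteq P(N)$. On each component of $\Sigma$, the measure $\alpha$ is quasi-invariant under the glide group, and so it is equivalent to the Riemannian measure. In particular $\Sigma\neq M$, by Lemma \ref{singular}. A component of codimension greater than $k$ would contradict $\beta=3^k\alpha$, by Lemma \ref{density}.
\end{proof}

\section{The normal blow-up}\label{blowup}

We keep the notation of the previous section and put $P=P(N)$. Our aim is to turn Proposition \ref{macro} into an estimate.

\begin{thm}\label{rate}
After passing to a further subsequence, there are $C>0$ and $h_j\in I(M)$ such that $h_j(A_j)$ lies within distance $Cv_j^{1/k}$ of $P$.
\end{thm}

We first put the sets in an optimal position. Choose $\delta>0$ with $P\cap\TT_\delta(\Sigma)=\Sigma$, and consider the compact neighborhood $\mathcal{U}=\{h: h(\Sigma)\subseteq\TT_\delta(\Sigma)\}$ of the identity in $I(M)$. Let
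\[
\theta_j=\min_{h\in\mathcal{U}}\,\max_{x\in A_j}d(h(x),P),
\]
and let the minimum be attained at $h_j$. Then $0<\theta_j\to0$, and we may assume that $h_j\to h$. The isometry $h$ maps the compact set $\Sigma$ into itself, so $h\in N$. Replacing $h_j$ by $h^{-1}h_j$, we may assume that $h_j\to\id$. We now replace $A_j$ by $h_j(A_j)$, which does not change $\alpha$, $\beta$ or $A_\infty$. Then $A_j\subseteq\TT_{\theta_j}(P)$, and
\begin{equation}\label{minimal}
\text{if } h_j'\to\id, \text{ then } h_j'(A_j)\not\subseteq\TT_{\theta_j/2}(P)\text{ for large } j.
\end{equation}
To prove Theorem \ref{rate} it suffices to derive a contradiction from
\begin{equation}\label{sparse}
v_j/\theta_j^k\to0,
\end{equation}
which we assume from now on.

Next we describe the rescaled geometry. Put $V=\fn^\perp\subseteq\fg$. By Lemma \ref{closed}, the normal bundle $\pi:\nu P\to P$ has fibers $V\cap\fp_x$. The group $V\rtimes N$ acts on $\nu P$ by
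\[
(u,h)\cdot(y,\eta)=\big(h(y),\,\Ad(h)\eta+u(h(y))\big).
\]
For $a=(x,\xi)\in\nu P$ put $s_a=(2\xi,s_x)\in V\rtimes N$, and define $a\bullet b=s_a\cdot b$. Then $s_a$ is an involution, it acts on the fiber over $x$ by $\eta\mapsto2\xi-\eta$, and $\gamma s_a\gamma^{-1}=s_{\gamma\cdot a}$ for all $\gamma\in V\rtimes N$.

Use the map $e_j(x,\xi)=\exp_x(\theta_j\xi)$ to pull back the multiplication of $M$ to a multiplication $\bullet_j$. It is defined on any given compact subset of $\nu P$ for large $j$. We claim that $\bullet_j\to\bullet$ smoothly on compact sets. Indeed, in Fermi coordinates along $P$ the multiplication of $M$ has a base component $F_1$ and a fiber component $F_2$, and $F_2(x,0,y,0)=0$. The map
\[
\big(F_1(x,\theta\xi,y,\theta\eta),\ \theta^{-1}F_2(x,\theta\xi,y,\theta\eta)\big)
\]
therefore extends smoothly to $\theta=0$, and its value there is given by (\ref{diff}). In the same way, for $u\in V$ the pullbacks of the isometries $\Exp(\theta_ju)$ converge to $(u,\id)$. On $\nu\Sigma$, the densities of $\theta_j^{-k}e_j^*\mu$ converge locally uniformly to a positive continuous density.

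Denote by $\tilde A_j$, $\tilde A_j^*$, $\tilde\alpha_j$ and $\tilde\beta_j$ the pullbacks under $e_j$ to the disc bundle of radius $3$. We may assume that $\tilde A_j\to\tilde A_\infty$, $\tilde\alpha_j\to\tilde\alpha$ and $\tilde\beta_j\to\tilde\beta$. Then $\pi_*\tilde\alpha=\alpha$ and $\pi_*\tilde\beta=3^k\alpha$, so both measures are supported in $\nu\Sigma$. As before,
\begin{equation}\label{dom2}
(s_a)_*\tilde\alpha\leq\tilde\beta\qquad\text{for all } a\in\tilde A_\infty\supseteq\supp(\tilde\alpha).
\end{equation}

The assumption (\ref{sparse}) enters through a covering argument of the kind introduced by Krylov and Safonov (\cite{KS80}).

\begin{lm}\label{ink}
There is $c>0$ such that $\tilde\beta\geq(1+c)\tilde\alpha$.
\end{lm}

\begin{proof}
We work in a relatively compact chart of $\nu\Sigma$ in which, for large $j$, the density of $e_j^*\mu$ varies by a factor less than $2$. Put $\kappa=4^{-n-1}$.

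Let $D$ be a Euclidean ball with center $a$ and radius $r$ such that $|D\setminus\tilde A_j|\leq\kappa|D|$. We claim that $D\subseteq\tilde A_j^*$ if $r$ is small enough, independently of $j$. Let $b\in D$, and let $D'\subseteq D$ be the ball with center $(a+b)/2$ and radius $r/4$. On $D'$ the map $\psi(y)=y\bullet_jb$ satisfies $\psi(y)=2y-b+O(r^2)$ and $d\psi=2\id+O(r)$, uniformly in $j$. So $\psi$ maps $D'$ into $D$ and does not decrease distances. The set of $y\in D'$ with $y\notin\tilde A_j$ or $\psi(y)\notin\tilde A_j$ thus has measure at most $2\kappa|D|<|D'|$. For any other $y\in D'$ we have $b=y\bullet_j\psi(y)\in\tilde A_j^*$. This proves the claim.

Let $O$ and $O'$ be open sets with compact closure in the chart and $\overline O\subseteq O'$. By (\ref{sparse}), the Lebesgue measure of $\tilde A_j$ in the chart tends to $0$. So every density point of $\tilde A_j\cap O$ is the center of a ball $D$ with $|D\setminus\tilde A_j|=\kappa|D|$, and the radii of these balls tend to $0$ uniformly as $j\to\infty$. The claim and Vitali's covering lemma give, for large $j$,
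\[
|(\tilde A_j^*\setminus\tilde A_j)\cap O'|\geq5^{-n}\kappa\,|\tilde A_j\cap O| .
\]
Hence $(\tilde\beta-\tilde\alpha)(\overline{O'})\geq c\,\tilde\alpha(O)$ with $c=5^{-n}\kappa/2$. Now let $O$ and $O'$ shrink to an arbitrary compact set.
\end{proof}

Disintegrate $\tilde\alpha=\int\alpha_z\,d\alpha(z)$ and $\tilde\beta=\int\beta_z\,d\alpha(z)$. Here $\alpha_z$ and $\beta_z$ are measures on $\nu_z\Sigma\cong\RR^k$ of total mass $1$ and $3^k$, respectively.

\begin{lm}\label{fiber}
For $\alpha$-almost every $z$, the measure $\alpha_z$ is not absolutely continuous.
\end{lm}

\begin{proof}
Apply the differentiation theorem to a countable dense set of test functions. For almost every $z$ it shows that $\alpha_z$ and $\beta_z$ are the weak limits, as $r\to0$, of the restrictions of $\tilde\alpha$ and $\tilde\beta$ to $\pi^{-1}(B(z,r))$, divided by $\alpha(B(z,r))$. Fix such a $z$. Then $\beta_z\geq(1+c)\alpha_z$, and $D=\supp(\alpha_z)$ is contained in $\supp(\tilde\alpha)$. For $\xi\in D$ the map $s_{(z,\xi)}$ preserves $\pi^{-1}(B(z,r))$. So by (\ref{dom2}), $\beta_z$ dominates the image of $\alpha_z$ under $\eta\mapsto2\xi-\eta$.

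Assume that $\alpha_z$ has a density $f$, and let $g$ be the density of the absolutely continuous part of $\beta_z$. Let $F_t$ and $G_t$ be the sets of density points of $\{f>t\}$ and $\{g>t\}$. Then $F_t\subseteq D$ and $2D-F_t\subseteq G_t$. For $0<t<t_0=\|f\|_\infty$, the Brunn--Minkowski inequality gives
\[
|G_t|^{1/k}\geq2|D|^{1/k}+|F_t|^{1/k}\geq3|F_t|^{1/k}.
\]
As $|D|>0$ and $g$ is integrable, the first inequality shows that $t_0<\infty$. As $g\geq(1+c)f$, we have $|G_t|>0$ for $t_0<t<(1+c)t_0$. Therefore
\[
3^k\geq\int_0^\infty|G_t|\,dt>3^k\int_0^{t_0}|F_t|\,dt=3^k,
\]
which is absurd.
\end{proof}

\begin{lm}\label{section}
There is $u\in V$ such that $\supp(\tilde\alpha)=\{(x,u(x)): x\in\Sigma\}$.
\end{lm}

\begin{proof}
By (\ref{dom2}), Lemma \ref{quasi} applies to $\nu\Sigma$, $\tilde\alpha$ and $\tilde\beta$. Let $E$ and $\lambda$ be as in that lemma. Let $\Gamma\subseteq V\rtimes N$ be generated by $\{s_a: a\in E\}$, and put
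\[
E'=\{a\in\nu\Sigma: s_a\in\Gamma\}\supseteq E.
\]
The group $\Gamma$ preserves $E'$ and the measure class of $\lambda$.

We have $\pi(E')=\Sigma$. Indeed, for $z\in\Sigma$ the map $x\mapsto x\bullet z$ is a local diffeomorphism of $\Sigma$ near $z$, and $\pi(E)$ has full Riemannian measure. So there are $a,b\in E$ with $\pi(b)=\pi(a)\bullet z$, and then $a\bullet b\in E'$ lies over $z$. In particular, the image of $\Gamma$ in $N$ contains $s_z$ for all $z\in\Sigma$.

Suppose that $E'$ contains two distinct points $(o,\xi)$ and $(o,\xi')$. The product of their symmetries is $(w,\id)$, where $0\neq w=2(\xi-\xi')\in\nu_o\Sigma$. Let $\Sigma'$ be the component of $\Sigma$ through $o$, with glide group $G'$ and normal module $U$. The additive group $\Gamma\cap V$ is $G'$-invariant. So it contains the group $W$ generated by $\{\Ad(h)w-w: h\in G'\}$. This is a nonzero path connected subgroup of $U$, hence a linear subspace, and it is invariant under $G'$ and $s_o$. Proposition \ref{irred} gives $W=U$.

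Thus $\lambda$ is quasi-invariant under the vector group $U$, which acts transitively by translations on each fiber over $\Sigma'$. Averaging over $U$ with a Gaussian weight, we see that over $\Sigma'$ the measure $\lambda$ is equivalent to one whose fiber measures are absolutely continuous. Since $\tilde\alpha\ll\lambda$, the measure $\alpha_z$ is absolutely continuous for almost every $z\in\Sigma'$. This contradicts Lemma \ref{fiber}.

Hence $E'$ is the graph of a $\Gamma$-invariant section $\zeta$ of $\nu\Sigma$. On $\pi(E)$ this section is Borel and bounded. The group $\Gamma$ acts by affine isometries on the space of $L^2$-sections of $\nu\Sigma$. It preserves the finite-dimensional space of sections $x\mapsto u(x)$ with $u\in V$. The element $u$ of this space nearest to $\zeta$ is therefore $\Gamma$-invariant. Invariance under $s_{(x,\zeta(x))}$ gives $u(x)=2\zeta(x)-u(x)$, so $\zeta=u$. As $\tilde\alpha(E')=1$ and $\supp(\alpha)=\Sigma$, the lemma follows.
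\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Take $u$ as in Lemma \ref{section} and replace $A_j$ by $\Exp(-\theta_ju)(A_j)$. This moves $\tilde A_\infty$, $\tilde\alpha$ and $\tilde\beta$ by $(-u,\id)$. So (\ref{dom2}) still holds, and $\supp(\tilde\alpha)$ is now the zero section of $\nu\Sigma$.

For every $\epsilon>0$, the set $A_j\cap\TT_{\epsilon\theta_j}(P)$ then has measure $(1-o(1))v_j$. Proposition \ref{tube} shows that $\tilde\beta$ gives its whole mass $3^k$ to the closed disc bundle of radius $3\epsilon$. Hence $\tilde\beta$ is also supported in the zero section.

Let $(x,\xi)\in\tilde A_\infty$. The map $s_{(x,\xi)}$ carries the zero section of $\nu\Sigma$ to the section $y\mapsto2\xi(y)$. By (\ref{dom2}), the Killing field $\xi$ vanishes on $\Sigma$. So $\xi\in\fn\cap V=\{0\}$. Thus $\tilde A_\infty$ lies in the zero section of $\nu P$, and the moved sets lie in $\TT_{\theta_j/2}(P)$ for large $j$. This contradicts (\ref{minimal}). Therefore (\ref{sparse}) is false, and $\theta_j\leq Cv_j^{1/k}$ along a subsequence.
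\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) fails for every $C$, there are compact sets $A_j$ with
\[
\mu(A_j^*)<(3^k-jv_j^{2/k})v_j .
\]
This forces $0<v_j\to0$, so the sequence is almost extremal. By Theorem \ref{rate} and Proposition \ref{tube}, a subsequence satisfies $\mu(A_j^*)\geq(3^k-Cv_j^{2/k})v_j$ with $C$ independent of $j$. This is a contradiction.

Assertion (2) is Proposition \ref{sharp} for a totally geodesic submanifold of codimension $k$.

If (3) fails for $\epsilon=1/j$ and $C=j$ for every $j$, the counterexamples form an almost extremal sequence. This contradicts Theorem \ref{rate}, because the subspaces $h_j^{-1}(P)$ have the required form by Lemma \ref{closed} and Proposition \ref{macro}.
\end{proof}

\end{document}
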